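\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Beyond the Bispectral Aliasing Test:\\ A Uniqueness Theorem and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The samples of a stationary process can reveal that they were taken too slowly. Vixie, Wolinsky and Sigeti explained why: when the bispectral aliasing test is positive, the unaliased signal which fits the samples is not stationary. This disposes of one wrong candidate for the source and leaves infinitely many others. We show that stationarity typically disposes of them all. Fix any aperiodic measure-preserving flow and any band. For a dense $G_\delta$ set of band-limited observables, and for every sampling interval $h$, the true process is the only stationary band-limited process, of any bandwidth, whose samples have the observed law. Its paths can be recovered from the samples almost surely. Uniqueness persists among all stationary processes whose power spectra integrate $\exp(c|\omega|\log|\omega|)$ for some $c>h/\pi$, and it fails at $c=h/\pi$. For a generic bounded band-limited process, the joint law of two consecutive samples already excludes every other band-limited source. Our concern is with what the samples determine in principle, and we make no claim about the length of record needed.
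\end{abstract}

\section{From Detecting Aliasing to Undoing It}

Hinich and Wolinsky \cite{hw} observed that the bispectrum of a properly sampled stationary process vanishes on the outer triangle of its fundamental domain. Hinich and Messer \cite{hm} examined the hypotheses of the resulting test. Vixie, Wolinsky and Sigeti \cite{vws} answered the main objection to it, which is that the sinc reconstruction always fits the samples and is never aliased. Their answer is that a non-zero outer triangle forces this reconstruction to be non-stationary.

That conclusion tells us that the source has some power above the Nyquist frequency. It does not say how much, or where. In a companion paper \cite{vsw} the same authors argued heuristically that the loss of stationarity is generic. They also asked whether the high-frequency content can be recovered from the statistics of the samples \cite[Section 4.4]{vsw}. Later tests, such as the wavelet test of Eckley and Nason \cite{en}, again address detection.

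Recovery below the Nyquist rate is known in several settings. In each of them the competing signals are confined to a model given in advance.
\begin{itemize}
\item If the power spectrum is known, a stationary process can be recovered linearly exactly when its spectrum is carried by a set disjoint from its own aliases \cite{lloyd}.
\item Signals with a finite rate of innovation can be recovered within their parametric family \cite{vmb}.
\item Bendory et al.\ \cite{sr} study a finite signal which is randomly shifted on a grid and then down-sampled. For a range of sizes, three moments identify a generic signal up to a finite ambiguity, which a prior then resolves.
\item Under dimension conditions, generic observables embed a given dynamical system into sequences of samples \cite{takens} or into band-limited signals \cite{gt}. This separates the states of one system. It does not exclude a different system with the same samples.
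\end{itemize}

In this paper the competitors are only required to be stationary and to have rapidly decaying spectra. We show that, generically, none of them survives except the true source, however slowly one samples. This answers the question of \cite{vsw} at the level of identifiability. To our knowledge it is the first uniqueness theorem of this kind. We state the results first, and then prove them by meeting three natural objections.

\section{Rival Processes and the Uniqueness Theorems}

Unless we say otherwise, a \emph{process} is real and strictly stationary, with continuous paths and finite variance. Its spectral measure $\sigma_X$ is defined by
\[
\E X(t)X(0)=\int e^{i\omega t}\,\sigma_X(d\omega).
\]
Its \emph{bandwidth} is the least $W$ such that $\sigma_X$ is carried by $[-W,W]$. We write $X|_h=(X(nh))_{n\in\Z}$ for its samples, and put
\begin{equation}\label{eq:weight}
I_c(X)=\int \exp\bigl(c|\omega|\log(2+|\omega|)\bigr)\,\sigma_X(d\omega).
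\end{equation}

Let $X$ be band-limited. A \emph{rival} of $X$ at the sampling interval $h$ is a process $Y$ such that $Y|_h$ has the law of $X|_h$ and $I_c(Y)<\infty$ for some $c>h/\pi$. Every band-limited process meets the second condition, whatever its bandwidth. In particular $X$ is its own rival.

We call $X$ \emph{alias-proof at $h$} if there is a Borel map $D:\R^\Z\to C(\R)$ such that every rival $Y$ satisfies
\[
Y=D(Y|_h)\quad\text{almost surely.}
\]
Then every rival has the law of $X$. So the law of the samples determines the continuous-time law, and with it the map $D$ which restores the paths.

Let $(T_t)$ be a Borel flow on a standard Borel space $\Omega$ which preserves a probability $\mu$. We assume that it is \emph{aperiodic}, meaning that almost no point is fixed or periodic. An observable $f\in L^2(\mu)$ gives the process $X_f(t)=f\circ T_t$. Let $H_W$ be the closed subspace of real $f$ for which $X_f$ has bandwidth at most $W$. For such $f$ we use the continuous version of $X_f$.

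\begin{theorem}\label{thm:main}
For every aperiodic flow and every $W>0$, the observables $f$ for which $X_f$ is alias-proof at every $h>0$ form a dense $G_\delta$ subset of $H_W$.
\end{theorem}

No ergodicity, mixing or third moment is assumed, and there is no relation between $h$ and $W$. The flow may have infinite entropy. Section \ref{sec:counter} shows that the constant $h/\pi$ is best possible.

For bounded signals and band-limited competitors, much less than the full law of the samples will do. Let $\mathcal B_W$ be the set of functions $\R\to[-1,1]$ which extend to entire functions of exponential type at most $W$. It is compact under locally uniform convergence. By the Paley--Wiener--Schwartz theorem, a process bounded by $1$ has bandwidth at most $W$ exactly when almost all its paths lie in $\mathcal B_W$. The laws of these processes form a compact metrizable space $\mathcal L_W$ under weak convergence.

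\begin{theorem}\label{thm:two}
The laws of processes $X$ with the following property form a dense $G_\delta$ subset of $\mathcal L_W$. For every $h>0$, any band-limited process $Y$ such that $(Y(0),Y(h))$ has the law of $(X(0),X(h))$ has the law of $X$.
\end{theorem}

The proofs also show that in both settings the bandwidth is generically exactly $W$. These processes are therefore undersampled as soon as $h>\pi/W$.

The conclusion of \cite{vws} follows for every undersampled process covered by either theorem, with no reference to its bispectrum. Indeed, the sinc reconstruction $X_r$ has the same samples as $X$, and $\E X_r(t)X_r(0)$ is the Fourier transform of a measure on $[-\pi/h,\pi/h]$. If $X_r$ were stationary, it would have the law of $X$ and a smaller bandwidth, which is absurd.

\section{The Relabeling Objection}

Consider the cosine process $\cos(\gamma t+\Theta)$, with $\Theta$ uniform on $[0,2\pi)$. Replacing $\gamma$ by $\gamma+2\pi/h$ changes no sample and preserves stationarity. Why can one not relabel the frequencies of any process in this way?

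The reason is that coupled frequencies must move together. Take the example of \cite{vws}, with $h=1$:
\begin{equation}\label{eq:three}
X(t)=\sum_{k\in\{5,6,11\}}\cos k(\pi t/10+\Theta).
\end{equation}
If the fundamental moves by $2\pi$, the top harmonic moves by $22\pi$. The next result shows that such moves are the only ones possible, even for a competitor which is not assumed to be periodic.

\begin{proposition}\label{prop:periodic}
Let $p(z)=\sum_{|k|\le K}p_kz^k$ be real on the unit circle. Suppose that the two largest indices $K>K'\ge1$ with $p_k\neq0$ are coprime. Let $\gamma,h>0$ and $\zeta=e^{i\gamma h}$, and suppose that $\zeta^{2(K-K')}\ne1$. Put $X(t)=p(e^{i(\gamma t+\Theta)})$.

If $Y$ is band-limited and $(Y(0),Y(h))$ has the law of $(X(0),X(h))$, then almost every path of $Y$ has the form $p(e^{i(\alpha t+\beta)})$ with $\alpha\in\gamma+(2\pi/h)\Z$. In particular $Y$ has the law of $X$ if its bandwidth is less than
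\[
W^*=K\min_{m\neq0}|\gamma+2\pi m/h|.
\]
This bound is sharp.
\end{proposition}

\begin{proof}
We first show that $z$ is a rational function of $p(z)$ and $p(\zeta z)$. By L\"uroth's theorem, the field which they generate is $\C(r)$ for some rational function $r$. The order of a pole at $\infty$ of any element of this field is a multiple of the local degree of $r$ at $\infty$. The elements $p(z)$ and $p(\zeta z)-\zeta^Kp(z)$ have poles there of the coprime orders $K$ and $K'$, so the local degree is $1$. The same holds at $0$, using $\zeta^{-K}$.

Every point with $r(z)=r(\infty)$ is a pole of $p$, and so is $0$ or $\infty$. Hence $\deg r\le2$. If $\deg r=2$, then $r$ is invariant under an involution $z\mapsto a/z$, and so are $p(z)$ and $p(\zeta z)$. This gives $p_{-k}=p_ka^k$ and $p_{-k}\zeta^{-k}=p_k\zeta^ka^k$. It follows that $\zeta^{2K}=\zeta^{2K'}=1$, which we have excluded. Thus $\deg r=1$, and $z=R(p(z),p(\zeta z))$ for some rational $R$.

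Almost surely $(Y(t),Y(t+h))$ lies on the compact curve $\{(p(z),p(\zeta z)):|z|=1\}$ for all $t$. The path is therefore bounded, and so it is entire of exponential type at most the bandwidth of $Y$. It is almost surely not constant, because $p(z)=p(\zeta z)$ has finitely many solutions and hence $Y(0)\ne Y(h)$ almost surely. So $F(t)=R(Y(t),Y(t+h))$ is a meromorphic function. For real $t$ outside a discrete set we have $|F(t)|=1$ and
\[
p(F(t))=Y(t),\qquad p(\zeta F(t))=Y(t+h).
\]
The two displayed identities extend to all complex $t$.

Since $Y$ is entire and $p$ has poles at $0$ and $\infty$, the function $F$ has neither zeros nor poles. Also $|F|\le C(1+|Y|)$, so $F$ has exponential type. Hadamard's factorization gives $F(t)=e^{i(\alpha t+\beta)}$, where $\alpha\neq0$ and $\beta$ are real. The identities now give $p(\zeta z)=p(e^{i\alpha h}z)$. Comparing the coefficients of $z^K$ and $z^{K'}$ yields $e^{i\alpha h}=\zeta$.

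The path has exponential type $K|\alpha|$, so a bandwidth below $W^*$ forces $\alpha=\gamma$. The path then determines $e^{i\beta}$, and stationarity makes it uniform. For sharpness, replace $\gamma$ by the minimizing $\gamma+2\pi m/h$. This changes no sample and gives bandwidth $W^*$, which differs from $K\gamma$ because $\zeta^2\ne1$.
\end{proof}

For the process \eqref{eq:three} we have $K=11$, $K'=6$, $\zeta^{10}=-1$ and $W^*=20.9\pi$. The bispectral test says that its bandwidth exceeds $\pi$. Proposition \ref{prop:periodic} identifies it completely among all processes of bandwidth below $20.9\pi$.

The bound $W^*$ grows with the period. We can therefore pass to generic processes by approximating with periodic ones, a familiar device in ergodic theory \cite{sigmund}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We first check that uniformly shifted periodic signals of arbitrarily long period are dense in $\mathcal L_W$. Replacing $X(t)$ by $aX(at)$ with $a<1$ near $1$, we may assume that $|X|\le a$ and that the bandwidth is at most $aW$. Let $\kappa\ge0$ be a Schwartz function with integral $1$ and spectrum in $[-(1-a)W,(1-a)W]$. Put $\chi=\kappa*1_{[0,L]}$, so that $\sum_j\chi(t-jL)=1$. Draw independent paths $x_1,\dots,x_n$ of $X$, repeat them periodically in the index, and set
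\[
y(t)=\sum_{j\in\Z}\chi(t-jL)\,x_j(t-jL).
\]
Then $y\in\mathcal B_W$ has period $nL$, and $|y|\le a$. If $t\in[jL+s,(j+1)L-s]$, then
\[
|y(t)-x_j(t-jL)|\le2\int_{|\tau|>s}\kappa(\tau)\,d\tau .
\]
Let $\Psi$ be continuous on $\mathcal B_W$. By uniform continuity, the mean of $\Psi$ over the shifts of $y$ differs from
\[
\frac1{nL}\sum_{j=1}^n\int_0^L\Psi(x_j(\cdot+t))\,dt
\]
by an amount which tends to $0$ as $L\to\infty$, uniformly in $n$ and in the paths. As $n\to\infty$ the displayed average tends almost surely to $\E\Psi(X)$. This proves density.

Now fix integers $M,j\ge1$ and a metric for weak convergence of laws on $C(\R)$. Call a law in $\mathcal L_W$ $(M,j)$-\emph{bad} if, for some $h\in[1/M,M]$, it has the same two-sample law as a member of $\mathcal L_M$ at distance at least $1/j$ from it. These laws form a closed set, because $[1/M,M]\times\mathcal L_M$ is compact.

Take a periodic approximation whose fundamental $\gamma=2\pi/(nL)$ is so small that $\gamma<\pi/M$ and $K=\lfloor W/\gamma\rfloor>M^2$. After an arbitrarily small change, its harmonics $K$ and $K-1$ are both non-zero. For every $h\in[1/M,M]$ we then have $\zeta^2\neq1$ and $W^*>K\pi/M>M$. By Proposition \ref{prop:periodic} this law is not $(M,j)$-bad.

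Each bad set is thus nowhere dense. The laws in the theorem are exactly those which lie in none of them, and Baire's theorem applies. Finally, $K\gamma\to W$ as the period grows, so $\mathcal L_{W'}$ is nowhere dense for each $W'<W$.
\end{proof}

\section{The Clock Objection}

A second objection is harder to dismiss. Run the process on a clock which gains and loses time within each sampling interval but is always right at the next sample. With $\Theta$ uniform and independent of $X$, put
\begin{equation}\label{eq:warp}
Y(t)=X\bigl(t+a\sin(2\pi t/h+\Theta)\bigr).
\end{equation}
This process is stationary. Its samples $X(nh+a\sin\Theta)$ have the law of $X|_h$.

The answer is that the clock leaves a tail in the spectrum. It is known that time warping tends to destroy band-limitedness; see \cite{xia} and the work on Clark's conjecture cited there. We need the exact size of the tail. We also need a class of signals for which every rival must come from a change of clock. Pulse trains provide one.

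Fix a finite set $G\subset(0,\infty)$ of gaps, with least element $\ell$, and a compact totally disconnected set $B\subset\R\setminus\{0\}$ of amplitudes. Let $\Sigma$ be the set of measures
\[
\xi=\sum_{k\in\Z}b_k\delta_{\tau_k},\qquad b_k\in B,\quad \tau_{k+1}-\tau_k\in G .
\]
It is compact and metrizable in the vague topology. Let $S_t$ move every atom from $\tau_k$ to $\tau_k-t$, so that $(v*S_t\xi)(s)=(v*\xi)(s+t)$. We call $\xi$ aperiodic if $S_t\xi\ne\xi$ for all $t\neq0$.

\begin{lemma}\label{lem:inject}
Let $v$ be a real Schwartz function whose Fourier transform $\hat v$ has no zero on an open interval $J$ of length greater than $4\pi/\ell$. Then $\xi\mapsto v*\xi$ is injective on $\Sigma$. In particular $v*\xi$ is never constant.
\end{lemma}

\begin{proof}
We use Kahane's interpolation theorem \cite{kahane,ou}: if a uniformly discrete set has upper uniform density less than $|I|/2\pi$, where $I$ is an interval, then any square-summable data on it are interpolated by an $L^2$ function with spectrum in $I$.

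Suppose that $v*\xi=v*\xi'$. Dividing by $\hat v$, which has no zero on $J$ or $-J$, shows that $\xi-\xi'$ annihilates every Schwartz function with compact spectrum in $J$. Choose compact intervals with $I_1+I_2+I_3\subset J$, the first two longer than $2\pi/\ell$. Fix $t_0$. Adding one point to a set does not change its density. So there are $F_1,F_2$, with spectra in $I_1,I_2$, which equal $1$ at $t_0$ and vanish at all other atoms of $\xi$ and $\xi'$ respectively. They are bounded, with all their derivatives. Let $F_3$ be a Schwartz function with spectrum in $I_3$ and $F_3(t_0)=1$. Testing against $F_1F_2F_3$ gives $\xi(\{t_0\})=\xi'(\{t_0\})$.

The last assertion holds because $S_t\xi\neq\xi$ for $0<t<\ell$.
\end{proof}

\begin{lemma}\label{lem:path}
Every continuous path $s\mapsto\xi_s$ in $\Sigma$ has the form $\xi_s=S_{\theta(s)}\xi_0$, with $\theta$ continuous and $\theta(0)=0$.
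\end{lemma}

\begin{proof}
Fix $s_0$ and an atom of $\xi_{s_0}$. For $s$ in an interval around $s_0$, this atom has a continuous position $\tau(s)$. The sequence of amplitudes and gaps, indexed from this atom, depends continuously on $s$. It takes values in the totally disconnected space $(B\times G)^\Z$, so it is constant. Hence $\xi_s=S_{\tau(s_0)-\tau(s)}\xi_{s_0}$ on that interval. Joining these local descriptions end to end gives $\theta$.
\end{proof}

The following criterion is the heart of the argument. It applies when a digital filter extracts a properly sampled pulse train from the samples, and the pulse train determines the signal.

\begin{proposition}\label{prop:criterion}
Let $X$ be band-limited, and let $\xi$ be a random element of $\Sigma$ which is almost surely aperiodic. Suppose that the following hold almost surely.
\begin{enumerate}
\item[(i)] $X(0)=\varphi(\xi)$, where $\varphi$ is a fixed Borel function.
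\item[(ii)] $\sum_n a_nX(t+nh)=(v*\xi)(t)$ for all $t$. Here $(a_n)$ is a fixed real summable sequence, and $v$ is as in Lemma \ref{lem:inject} with $\hat v$ compactly supported in $(-\pi/h,\pi/h)$.
\end{enumerate}
Then $X$ is alias-proof at $h$.
\end{proposition}

\begin{proof}
Rescale time so that $h=1$. The strict inequality on $c$ is preserved, and becomes $c>1/\pi$. Choose a real Schwartz function $k$ with $\hat k$ supported in $(-\pi,\pi)$ and equal to $1$ on the support of $\hat v$. By Poisson summation, every $P=v*\xi'$ with $\xi'\in\Sigma$, and every $\lambda$ in the support of $\hat v$, satisfy
\begin{equation}\label{eq:shannon}
P(t)=\sum_nk(t-n)P(n),\qquad e^{i\lambda t}=\sum_nk(t-n)e^{i\lambda n}.
\end{equation}
By Lemma \ref{lem:inject}, the continuous map $\xi'\mapsto(v*\xi')|_1$ is therefore a homeomorphism of $\Sigma$ onto a compact set $V\subset\R^\Z$.

\emph{Step 1: a rival carries a clock.}
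Let $Y$ be a rival, and put $Q(t)=\sum_na_nY(t+n)$. Since $\int(1+\omega^2)\,d\sigma_Y<\infty$, we have $\E\sup_{[0,1]}|Y|<\infty$. The series thus converges locally uniformly, almost surely. So $Q$ is a process, and $I_c(Q)<\infty$ for some $c>1/\pi$ because $\sigma_Q\le(\sum|a_n|)^2\sigma_Y$.

For each $s$ the sequence $(Y(s+n))_n$ has the law of $X|_1$. By (ii), $(Q(s+n))_n\in V$ almost surely. Since $V$ is closed and $Q$ is continuous, this holds almost surely for all $s$ at once. Let $\xi_s\in\Sigma$ be the corresponding measure. It is continuous in $s$, and $\xi_{s+1}=S_1\xi_s$. It is obtained from $(Y(s+n))_n$ by the same Borel rule which produces $\xi$ from $X|_1$. Hence $\xi_0$ is almost surely aperiodic, and for each $s$
\begin{equation}\label{eq:slave}
Y(s)=\varphi(\xi_s)\quad\text{almost surely.}
\end{equation}

By Lemma \ref{lem:path} we can write $\xi_s=S_{s+u(s)}\xi_0$, with $u$ continuous and $u(0)=0$. Aperiodicity makes $u$ unique. It is a measurable function of $Y$, since its graph is Borel. From $\xi_{s+1}=S_1\xi_s$ we get $u(s+1)=u(s)$. With $P=v*\xi_0$ we have
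\[
Q(t)=P(t+u(t)).
\]

\emph{Step 2: the spectrum produced by the clock.}
Replacing $Y$ by $Y(\cdot+1)$ leaves $u$ unchanged and replaces $\xi_0$ by $S_1\xi_0$. Conditionally on $u$, therefore, $(P(n))_n$ is a bounded stationary sequence. Let $\rho_u$ be its spectral measure on $[-\pi,\pi)$. This measure is carried by the support of $\hat v$, because a smooth digital filter which vanishes there annihilates every sequence in $V$. Now \eqref{eq:shannon} gives
\[
\E[P(t)P(t')\mid u]=\int e^{i\lambda(t-t')}\rho_u(d\lambda)\qquad(t,t'\in\R).
\]
It follows that
\[
\E Q(s+t)Q(s)=\E\int e^{i\lambda t}\,e^{i\lambda u(s+t)}\,e^{-i\lambda u(s)}\,\rho_u(d\lambda).
\]
The left side does not depend on $s$. Let $w_m(\lambda,u)$ be the Fourier coefficients of the $1$-periodic function $e^{i\lambda u(\cdot)}$. Averaging over $s\in[0,1]$ and using Parseval's identity, we obtain
\begin{equation}\label{eq:sidebands}
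\sigma_Q=\E\int\sum_{m\in\Z}|w_m(\lambda,u)|^2\,\delta_{\lambda+2\pi m}\;\rho_u(d\lambda).
\end{equation}

\emph{Step 3: the clock is exact.}
Since $P$ is never constant, $\rho_u$ almost surely has mass away from $0$. Insert \eqref{eq:sidebands} into $I_c(Q)<\infty$, and fix $\nu$ with $1<\nu<\pi c$. For almost every $u$ we find a $\lambda\ne0$ and a constant $C$ such that
\[
|w_m(\lambda,u)|\le C|m|^{-\nu|m|}\qquad(m\ne0).
\]
A power series with such coefficients is entire of order at most $1/\nu$. So $F(z)=\sum_{m\in\Z}w_mz^m$ is holomorphic on $\C\setminus\{0\}$, and for some $r<1$
\[
\log|F(z)|\le C'(|z|^r+|z|^{-r}).
\]
On the unit circle $F(e^{2\pi is})=e^{i\lambda u(s)}$ has modulus $1$, so $F(z)\overline{F(1/\bar z)}=1$ identically. Thus $F$ has no zeros, and $-\log|F|$ obeys the same bound.

The function $\log|F|$ is harmonic. For $m\neq0$, its $m$th Fourier coefficient on the circle of radius $R$ is a linear combination of $R^m$ and $R^{-m}$. It must vanish, because $r<1$. Hence $\log|F|$ is an affine function of $\log|z|$, and $F$ is a constant times an integer power of $z$. This makes $\lambda u(s)$ affine in $s$. Since $u$ is periodic and $u(0)=0$, we conclude that $u=0$.

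By \eqref{eq:slave}, almost surely $Y(s)=\varphi(S_s\xi_0)$ for all rational $s$, and $\xi_0$ is a fixed Borel function of $Y|_1$. Let $D$ be the continuous extension of this formula, and let it be zero where no extension exists. The map $D$ does not depend on the rival.
\end{proof}

The criterion already covers ordinary digital signals. Let $\pi/h<W<2\pi/h$ and $\Delta=2\pi/h-W$. Let $g$ be a real Schwartz pulse whose transform is non-zero exactly on $(-W,W)$, and consider
\[
X(t)=\sum_kb_k\,g(t-k\ell-U),\qquad \ell>2\pi/\Delta .
\]
Here the $b_k$ are independent fair signs, and $U$ is an independent offset, uniform on $[0,\ell)$. This process is undersampled. Its bispectrum vanishes by symmetry, so the bispectral test is silent. Take a smooth even digital filter $A$ which is positive on $(-\Delta,\Delta)+(2\pi/h)\Z$ and zero elsewhere. Then (ii) holds with $\hat v=A\hat g$, and (i) is clear. So $X$ is alias-proof at $h$.

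\section{The Folding Objection}

The last example relied on a part of the band which no alias reaches. Under deep undersampling there is no such part. One could clear a narrow channel by removing all the frequencies which fold into it. But these frequencies move as $h$ varies, and it seems that serving a whole range of sampling intervals would remove much of the signal.

In fact it costs almost nothing, provided the channel may move with $h$. We need a small set which contains a piece of an arithmetic progression of every spacing. This is a set of Kakeya type, and we build it by digit cancellation, in the manner of Sawyer \cite{sawyer}.

\begin{lemma}\label{lem:notch}
Let $\sigma$ be a finite symmetric measure on $\R$, let $M\ge1$, and let $W,\delta,\varepsilon>0$. There are $\eta>0$ and a compact symmetric set $N$ with $\sigma(N)<\varepsilon$ such that, for every $h\in[1/M,M]$, some closed interval $J_h\subset(0,\delta)$ of length $2\eta$ satisfies
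\[
\bigl(J_h+(2\pi/h)\Z\bigr)\cap[-W,W]\subset N .
\]
\end{lemma}

\begin{proof}
Write $d=2\pi/h$, and choose an integer $K$ with $2\pi K/M>W+\delta$. Only the translates $J_h+kd$ with $|k|\le K$ can meet $[-W,W]$. List these $k$ as $k_1,\dots,k_R$, where $R=2K+1$. Put $a=\delta/(4K+4)$, and let $q\geq2$ be an integer. Expand $d/a$ in base $q$ and define $\psi$ by
\[
d=a\Bigl(d_0+\sum_{j\ge1}d_jq^{-j}\Bigr),\qquad
\psi(d)=-a\sum_{j=1}^Rk_jd_jq^{-j}.
\]
Let $\eta=aq^{-R}$. Then $|\psi(d)|+\eta\le\delta/4$.

In $\psi(d)+k_id$ the digit $d_i$ cancels. The later digits contribute at most $2Kaq^{-i}$ in absolute value. The earlier digits $d_0,\dots,d_{i-1}$ can be chosen in at most $(1+2\pi M/a)q^{i-1}$ ways. So, as $h$ varies, all the intervals $\psi(d)+k_id+[-\eta,\eta]$ lie in that many closed intervals of length $(4K+2)aq^{-i}$. Let $E$ be the union of these covering intervals over $i$. Its Lebesgue measure satisfies
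\[
|E|\le R(a+2\pi M)(4K+2)/q .
\]

By Fubini's theorem $\int\sigma(E+t)\,dt=|E|\,\sigma(\R)$. Hence some $t\in(\delta/4,3\delta/4)$ has $\sigma(E+t)\le2|E|\sigma(\R)/\delta$. Take
\[
N=(E+t)\cup-(E+t),\qquad J_h=t+\psi(d)+[-\eta,\eta].
\]
For large $q$ we have $\sigma(N)<\varepsilon$.
\end{proof}

We now send a weak pulse train through the cleared channels. For its timing we use the two-gap representation of a flow, due to Rudolph \cite{rudolph}, in the form proved by Slutsky \cite{slutsky}. It states that, given a Borel flow without fixed or periodic points and two rationally independent positive numbers, there is a Borel set which every orbit visits at a doubly infinite sequence of times, each gap being one of the two numbers.

\begin{proposition}\label{prop:dense}
Let the flow be aperiodic, and let $f\in H_W$ and $M\ge1$. Arbitrarily close to $f$ there is an $f'\in H_W$ such that $X_{f'}$ is alias-proof at every $h\in[1/M,M]$. If $f$ is bounded, or lies in $L^p$, then so does $f'$.
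\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and $0<\delta<\min(W,\pi/M)$. Apply Lemma \ref{lem:notch} to $\sigma=\sigma_{X_f}$. Choose a smooth, even, compactly supported $\chi$ with $0\le\chi\le1$, with $\chi=1$ on $N$, and with $\int\chi^2d\sigma<\varepsilon$. Let $f_0$ be the result of passing $X_f$ through the filter $1-\chi$ and evaluating at time $0$. Then $\|f-f_0\|^2<\varepsilon$, and the spectral measure of $X_{f_0}$ is carried by $[-W,W]\setminus N$.

Discard the invariant null set of fixed and periodic points. Take $\ell>2\pi/\eta$, and let $\Omega_0$ be a Borel set as above with gaps in $G=\{\ell,\sqrt2\,\ell\}$. Let $B\subset[1,2]$ be a Cantor set, and let $b:\Omega_0\to B$ be a Borel injection. If the orbit of $x$ visits $\Omega_0$ at the times $\tau_k$, put
\[
\xi(x)=\sum_kb(T_{\tau_k}x)\,\delta_{\tau_k}\in\Sigma .
\]
Then $\xi(T_tx)=S_t\xi(x)$. A single atom and its amplitude determine $x$, so $\xi$ is a Borel injection. Consequently $\xi(x)$ is aperiodic and, by the Lusin--Souslin theorem, every Borel function of $x$ is a Borel function of $\xi(x)$.

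Let $v_0$ be a real even Schwartz function whose transform is non-zero exactly on $(-\delta,\delta)$. Scale it so that $|v_0*\xi'|\le\varepsilon$ for all $\xi'\in\Sigma$, and set
\[
f'(x)=f_0(x)+(v_0*\xi(x))(0).
\]
Then $f'\in H_W$ and $\|f'-f\|<\sqrt\varepsilon+\varepsilon$. The filter $\chi$ has an integrable kernel and the added term is bounded, which gives the assertion about $L^p$ and boundedness. Condition (i) of Proposition \ref{prop:criterion} holds by the previous paragraph.

Now fix $h\in[1/M,M]$. Let $A(\omega)=\sum_na_ne^{i\omega nh}$ be smooth, real and even, positive on the interior of $\pm J_h+(2\pi/h)\Z$ and zero elsewhere. It vanishes on $[-W,W]\setminus N$, so this digital filter annihilates $X_{f_0}$. Therefore
\[
\sum_na_nX_{f'}(t+nh)=(v*\xi)(t),\qquad \hat v=A\hat v_0 .
\]
The function $\hat v$ is smooth and is supported in $[-\delta,\delta]\subset(-\pi/h,\pi/h)$. It has no zero on the interior of $J_h$, whose length is $2\eta>4\pi/\ell$. This is condition (ii).
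\end{proof}

The signals just built are contrived. A category argument shows that their conclusion is shared by a generic observable.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d$ be a bounded metric for locally uniform convergence on $C(\R)$. For integers $M,j\ge1$, let $E_{M,j}$ be the set of $f\in H_W$ for which there are an $h\in[1/M,M]$ and two processes $Y,Y'$ on one probability space such that
\begin{enumerate}
\item[(a)] $Y|_h=Y'|_h$ almost surely, and this sequence has the law of $X_f|_h$;
\item[(b)] $I_{h/\pi+1/M}(Y)\le M$ and $I_{h/\pi+1/M}(Y')\le M$;
\item[(c)] $\E\,d(Y,Y')\ge1/j$.
\end{enumerate}
The pair $(Y,Y')$ need not be jointly stationary.

We claim that $E_{M,j}$ is closed. Let $f_i\to f$, with witnesses $h_i,Y_i,Y_i'$. By (b), $\E Y_i(0)^2\le M$ and $\E|Y_i(t)-Y_i(s)|^2\le C_M|t-s|^2$, and the same holds for $Y_i'$. Kolmogorov's criterion gives tightness. Passing to a subsequence and using Skorokhod's representation, we may assume that $h_i\to h$ and that $(Y_i,Y_i')\to(Y,Y')$ locally uniformly, almost surely. Both limits are stationary, and (c) holds. So does (a), because $X_{f_i}(nh_i)\to X_f(nh)$ in $L^2$.

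It remains to check (b). By (a),
\[
\E Y_i(t)^2=\|f_i\|^2\longrightarrow\|f\|^2=\E Y(t)^2 .
\]
Hence $Y_i(t)\to Y(t)$ in $L^2$. The covariances converge, and so $\sigma_{Y_i}\to\sigma_Y$ weakly. The integrand in \eqref{eq:weight} is positive and continuous, so $I_c(Y)\le\liminf I_c(Y_i)\le M$ for every $c<h/\pi+1/M$. Monotone convergence gives (b) for $Y$, and likewise for $Y'$. This proves the claim.

If $X_f$ is alias-proof at every $h\in[1/M,M]$, then (a) and (b) force $Y=Y'$, so $f\notin E_{M,j}$. By Proposition \ref{prop:dense}, $E_{M,j}$ is nowhere dense. The complement of $\bigcup_{M,j}E_{M,j}$ is therefore a dense $G_\delta$, and it contains every $f$ for which $X_f$ is alias-proof at all $h$.

Conversely, let $f$ lie in this complement, fix $h$, and let $Y$ be a rival. Realize $Y$ and a copy $Y'$ of $X_f$ on one space, with the same samples and conditionally independent given those samples. For large $M$ they satisfy (a) and (b), so (c) fails for every $j$. Thus $Y=Y'$ almost surely. Apply this first when $Y$ is also a copy of $X_f$. It shows that the conditional law of $X_f$ given its samples is a point mass, that is, $X_f=D(X_f|_h)$ for a Borel map $D$. For a general rival we then have $Y=Y'=D(Y|_h)$.

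Finally, let $W'<W$. Take a real even Schwartz function $v\neq0$ with spectrum in $\{W'<|\omega|<W\}$, and construct $\xi$ as in Proposition \ref{prop:dense} with $\ell$ large. By Lemma \ref{lem:inject}, $(v*\xi)(0)$ is a non-zero element of $H_W$, and it is orthogonal to $H_{W'}$. So $H_{W'}$ is a proper closed subspace and is nowhere dense. The generic bandwidth is therefore exactly $W$.
\end{proof}

\section{Counter-examples}\label{sec:counter}

Several natural strengthenings of the theorems are false.

First, one cannot allow $c=h/\pi$ in the definition of a rival. Let $X$ be any process of bandwidth $W\in(0,\infty)$, and let $Y$ be given by \eqref{eq:warp}. The computation which gave \eqref{eq:sidebands} now gives
\[
\sigma_Y=\int\sum_m\mathsf J_m(a\lambda)^2\,\delta_{\lambda+2\pi m/h}\;\sigma_X(d\lambda),
\]
where $\mathsf J_m$ is the Bessel function. For $m\neq0$ and $|\lambda|\le W$,
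\[
|\mathsf J_m(a\lambda)|\le\frac{(aW/2)^{|m|}}{|m|!}\le\Bigl(\frac{eaW}{2|m|}\Bigr)^{|m|}.
\]
When $c=h/\pi$, the weight in \eqref{eq:weight} at $\lambda+2\pi m/h$ is at most $C^{|m|}|m|^{2|m|}$, with $C$ depending only on $h$ and $W$. So $I_{h/\pi}(Y)<\infty$ for small $a>0$. On the other hand, for each $\lambda\ne0$ infinitely many $\mathsf J_m(a\lambda)$ are non-zero. Thus $Y$ is not band-limited, and its law differs from that of $X$. Uniqueness is generic for $c>h/\pi$, and at $c=h/\pi$ it fails for every band-limited process which is not constant in time.

Second, the word ``generic'' cannot be removed. Let $X$ be Gaussian, with finite positive bandwidth. Move the positive half of its spectral measure up by $2\pi/h$ and the negative half down by the same amount. The resulting Gaussian process is a rival with a different law. Even so, band-limited Gaussian noise with a spectral density generates an aperiodic mixing flow. Theorem \ref{thm:main} then supplies mixing processes, arbitrarily close to the noise in mean square, which are alias-proof at every rate.

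Third, ``dense $G_\delta$'' cannot be replaced by ``open and dense'' in Theorem \ref{thm:two}. Any law in $\mathcal L_W$ is close to that of $(1-\varepsilon)X(t)+\varepsilon\cos(Wt+\Theta)$, with $\Theta$ independent of $X$. The frequency of the added tone can be raised by $2\pi/h$ without changing any sample.

Last, two samples cannot be reduced to one, since $X(t)$ and $X(t/2)$ have the same one-point law.

\section{Conclusions}

How much, then, is the assumption of stationarity worth? In the bispectral test it rules out a single reconstruction. For a generic band-limited signal it rules out every band-limited reconstruction except the correct one, at every sampling rate. Nothing about such a signal is lost to aliasing, in the sense that the samples determine both its law and its path.

As with the bispectral test, one needs ensemble statistics, and so either ergodic samples or many records. Suppose that $X$ is as in Theorem \ref{thm:two}, that its samples are ergodic, and that some bound $M\ge W$ is known. From a finite record, choose a member of $\mathcal L_M$ whose two-sample law is closest, in a metric for weak convergence, to the empirical law of consecutive pairs. Almost surely every limit point of these estimates has the true two-sample law. By compactness and uniqueness they converge to the law of $X$.

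We have given no rate for this convergence, and the density of the exceptional laws shows that none holds uniformly. Genericity in the sense of Baire also does not settle the case of any particular physical signal. For that purpose Propositions \ref{prop:periodic} and \ref{prop:criterion} give conditions which can be checked directly.

\end{document}
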